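# Breakdown of many-body localization by cavity-mediated interactions: exact entanglement growth in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

## Abstract

**We determine the entanglement dynamics of the disordered Hubbard chain with cavity-mediated all-to-all coupling in the thermodynamic limit. After a quench from a Fock state, the cavity adds to the half-chain entropy a non-random term given by a closed formula. Without short-range interactions this term grows linearly in time at every disorder strength. With them it grows at strong disorder at least as $t^{1-\zeta}$, where $\zeta\to0$ as the disorder increases. For all parameters, almost all eigenstates violate the area law. Any nonzero cavity coupling thus removes both entanglement signatures of many-body localization from the localized phase suggested by exact diagonalization.**

## 1 Introduction

A many-body localized (MBL) chain is described by local integrals of motion, or l-bits, obtained from the site occupations by a quasi-local unitary transformation [1]. Its eigenstates obey an area law [1,2], and its entanglement grows logarithmically after a quench [3]. Resonance-counting arguments suggest that slowly decaying interactions destroy this structure [4], but they are not proofs.

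Sierant, Biedroń, Morigi and Zakrzewski [5] studied the all-to-all interaction generated by an optical cavity. From the gap ratio on up to 20 sites they inferred an MBL phase above a finite critical disorder, and described it by l-bits with long-range couplings. They observed a fast transient in the entanglement, followed by saturation. Chanda and Zakrzewski [6] found localized dynamics on up to 100 sites and left the thermodynamic limit open. In that limit local observables of strongly long-range systems follow mean-field dynamics at fixed times [7], which leaves the half-chain entanglement undetermined. For clean systems, Lerose and Pappalardi [8] traced this entanglement to collective Gaussian fluctuations. A finite number of such modes gives linear growth only when some are unstable [8,9].

Here we compute the entanglement in the model of Ref. [5] rigorously, without assuming that the underlying short-range chain is solvable or localized. The collective fluctuations have infinitely many modes, and they produce linear or almost linear growth with no instability. Our method adapts the ideas of fluctuation algebras [10] and of norm approximations for mean-field bosons [11]. For the interacting chain we also use a theorem on rare localized regions [12].

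Section 2 introduces the model and its Gaussian description. Section 3 treats the eigenstates. Section 4 contains the main results, the entropy formula and its growth. Appendix A derives the Gaussian description, and Appendices B and C prove the spectral estimates.

## 2 Description of the system

We consider spinless fermions at half filling on a ring of $K\in4\mathbb N$ sites:

$$H=H_A-U_1\xi^2,\qquad \xi=I/\sqrt K,\qquad I=\sum_j(-1)^jn_j, \tag{1}$$

$$H_A=-\sum_j(b_{j+1}^\dagger b_j+\mathrm{h.c.})+\sum_jE_jn_j+U\sum_jn_jn_{j+1}. \tag{2}$$

The $E_j$ are independent and uniform on $[-W,W]$. We fix $W>0$, $U$ and $U_1\ne0$. Constants $C,c>0$ may depend on these parameters, and $K$ is always taken large.

Cut the ring into halves $L$ and $R$, and write $H_A=H_L+H_R+h_\partial$ and $\xi=\xi_L+\xi_R$. By a Jordan–Wigner transformation we treat the $b_j$ as spin operators. This changes at most the sign of one bond in $h_\partial$. We write $\mathrm{tr}$ for the normalized trace over all $2^K$ Fock states, and $\|X\|_p=(\mathrm{tr}|X|^p)^{1/p}$.

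Two functions of the cavity-free chain enter the results. With $X(s)=e^{iH_As}Xe^{-iH_As}$, define

$$\int e^{i\omega s}d\mu(\omega)=\lim_{K\to\infty}\mathbb E\,\mathrm{tr}[\xi(s)\xi],\qquad \Sigma(s,s')=\lim_{K\to\infty}\mathbb E\,\mathrm{tr}[\xi(s)_{\rm off}\,\xi(s')_{\rm off}], \tag{3}$$

where "off" denotes the off-diagonal part in the Fock basis. The limits exist by the Lieb–Robinson bound [13]. The measure $\mu$ is the structure factor of the imbalance. It is even, with $\int d\mu=1/4$ and $\int\omega^2d\mu=2$. The real kernel $\Sigma$ is the covariance of $\xi(s)$ and $\xi(s')$ in a Fock state, averaged over Fock states and disorder.

For a measure $\nu$, put $\Gamma_\nu(s,s')=\int\sin\omega s\,\sin\omega s'\,d\nu(\omega)$. As quadratic forms,

$$\Gamma_\mu\le\Sigma\le\int\cos\omega(s-s')\,d\mu(\omega). \tag{4}$$

The upper bound is immediate. For the lower bound, note that $H_A$ and $\xi$ are real matrices, so $\xi(s)^{\mathsf T}=\xi(-s)$. The antisymmetric part $[\xi(s)-\xi(-s)]/2$ is an orthogonal projection of $\xi(s)_{\rm off}$, and its covariance is $\Gamma_\mu$.

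Throughout, $T=K^{1/500}$ and $H^\theta=e^{i\theta H_L}He^{-i\theta H_L}$. We have not optimized any exponent.

**Proposition 1.** *Fix $\theta\in[0,1]$, and draw the disorder and a half-filled Fock state $\sigma$ at random. With probability at least $1-K^{-5}$ the following holds. Each half splits into edge and bulk sites, and the two bulk Hilbert spaces embed isometrically in boson Fock spaces $\mathcal F_L,\mathcal F_R$, so that for $\vartheta\in\{0,\theta\}$ and $0\le t\le T$,*

$$\big\|e^{i(H_L+H_R)t}e^{-iH^\vartheta t}\sigma-\beta^\vartheta(t)\otimes\chi^\vartheta(t)\big\|\le\varepsilon:=CT^6K^{-1/48}, \tag{5}$$

$$\chi^\vartheta(t)=\exp\Big(iU_1\int_0^t\big[g^\vartheta(s)+G_L(s+\vartheta)+G_R(s)\big]^2ds\Big)\Omega. \tag{6}$$

*Here $g^\vartheta$ is a real function. The linear fields $G_L,G_R$ all commute, and in the vacuum $\Omega$ they are independent centered Gaussian processes with covariance $\Sigma/2$. The edge state $\beta^\vartheta$ does not depend on $U_1$, and (5) also holds at $U_1=0$.*

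The proof is in Appendix A.

## 3 Phase diagram

A quasi-local l-bit transformation implies an area law, whatever the range of the couplings between l-bits. We show that the area law fails everywhere off the axis $U_1=0$.

**Theorem 1.** *Let $\psi_1,\dots,\psi_D$ be an orthonormal eigenbasis of $H$ at half filling, and let $s_n$ be the largest Schmidt coefficient of $\psi_n$ between $L$ and $R$. For all $W$, $U$ and $U_1\neq0$,*

$$\mathbb E\,\frac1D\sum_ns_n\le CT^{-1/20}.$$

*Hence all eigenstates, except an expected fraction $CT^{-1/40}$, have entanglement entropy at least $\frac1{20}\ln T=10^{-4}\ln K$.*

*Proof.* We first show that $H_L$ fluctuates strongly in eigenstates. Put $X=e^{-i\theta H_L}$ and

$$\kappa(t)=\frac1D\sum_{n,m}|X_{nm}|^2e^{i(e_n-e_m)t}=\mathbb E_\sigma\langle e^{-iH^\theta t}\sigma,e^{-iHt}\sigma\rangle,$$

where $e_n$ are the eigenvalues. The Fejér kernel has a nonnegative Fourier transform, so

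$$\frac1D\sum_n|X_{nn}|^2\le\frac2T\int_0^T|\kappa(t)|\,dt. \tag{7}$$

By (5), up to an error $C\varepsilon$ it suffices to bound $|\langle\chi^\theta,\chi^0\rangle|$. In this overlap the terms $G_R^2$ cancel. Integrating over $G_R$ leaves a factor of modulus $\exp(-U_1^2\langle F,\Sigma F\rangle)$, where $F=\Delta G_L+g^\theta-g^0$ and $\Delta G(s)=G(s+\theta)-G(s)$. The deterministic shift in $F$ can only lower the average of this factor over $G_L$. Therefore

$$|\langle\chi^\theta,\chi^0\rangle|\le\det(1+U_1^2\Sigma^\Delta\Sigma)^{-1/2}\le(1+U_1^2\,\mathrm{Tr}\,\Sigma^\Delta\Sigma)^{-1/2}.$$

Here $\Sigma^\Delta$ is $\Sigma$ with $\Delta$ applied in both arguments, and the operators act on $L^2(0,t)$. By (4),

$$\mathrm{Tr}\,\Sigma^\Delta\Sigma\ge\iint\Big(2\sin\frac{\omega\theta}2\int_0^t\cos\big(\omega s+\tfrac{\omega\theta}2\big)\sin\omega's\,ds\Big)^2d\mu(\omega)\,d\mu(\omega').$$

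Choose $[\omega_0,\omega_1]\subset(0,\infty)$ of positive $\mu$-mass, and let $\theta\le\theta_0=\min(1,1/\omega_1)$. Pairs in this interval with $|\omega-\omega'|\le\omega_0\theta/4t$ have mass at least $c\theta/t$, by Cauchy–Schwarz. For these pairs the bracket has modulus at least $c\theta^2t$ once $\theta t\ge C$. Hence $|\langle\chi^\theta,\chi^0\rangle|\le C(\theta^5t)^{-1/2}$, a bound that is trivial when $\theta t<C$.

Let $q_n$ be the largest probability, in $\psi_n$, that $H_L$ lies in a unit interval. Esseen's inequality gives $q_n\le C\int_0^{\theta_0}|X_{nn}|\,d\theta$. With (7), the mean of $q_n$ is at most

$$C\int_0^{\theta_0}\min\{1,(\theta^5T)^{-1/4}\}\,d\theta+C\sqrt\varepsilon\le CT^{-1/5}.$$

Finally, let $Y=h_\partial-U_1\xi^2$, so that $(H_L+H_R-e_n)\psi_n=-Y\psi_n$. The mean of $\|Y\psi_n\|^2$ is bounded, because $I$ is hypergeometric at half filling.

Split $\psi_n$ according to $H_L\in[k,k+1)$ and $H_R\in[l,l+1)$. For $M\ge4$, the part with $|k+l-e_n|>M$ has norm at most $2\|Y\psi_n\|/M$. The part with a fixed value of $k+l$ has a block-diagonal coefficient matrix, of operator norm at most $\sqrt{q_n}$. Thus

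$$s_n\le(2M+1)\sqrt{q_n}+2\|Y\psi_n\|/M.$$

Take $M=T^{1/20}$ and average. The last claim follows from Markov's inequality, since the entropy is at least $-2\ln s_n$. ∎

## 4 Dynamics of the system

### 4.1 Entanglement entropy

Let $S(t)$ be the half-chain entropy of $\psi(t)=e^{-iHt}\sigma$, and let $S_0(t)$ be that of $\psi_0(t)=e^{-iH_At}\sigma$. Let $\lambda_k(t)$ be the eigenvalues of $\Sigma$ on $L^2(0,t)$, and define

$$\mathcal S(t)=\sum_kf\big(U_1\lambda_k(t)\big), \tag{8}$$

$$f(x)=(y+\tfrac12)\ln(y+\tfrac12)-(y-\tfrac12)\ln(y-\tfrac12),\qquad y=\sqrt{\tfrac14+x^2}.$$

**Theorem 2.** *For all $W$, $U$ and $U_1$, with probability at least $1-K^{-4}$ over the disorder and the half-filled Fock state,*

$$|S(t)-S_0(t)-\mathcal S(t)|\le1/T\qquad\text{for all }0\le t\le T.$$

*Proof.* **The Gaussian state.** Up to unitaries acting on one half, $\chi^0(t)=\exp(2iU_1\int_0^tG_LG_R\,ds)\,\Omega$. Expand both processes in the eigenfunctions of $\Sigma$. The exponent becomes $i\sum_kU_1\lambda_ku_kv_k$, with independent standard normal variables $u_k,v_k$.

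The state is thus a product of wave functions $e^{-(u^2+v^2)/4+ixuv}$ with $x=U_1\lambda_k$. In each, the mode $u$ has position variance $1$, momentum variance $\frac14+x^2$ and no cross-correlation. Its symplectic eigenvalue is $y$, so its entropy is $f(x)$. Hence $\chi^0(t)$ has entropy $\mathcal S(t)$.

Let $Z$ denote the sum of the Schmidt coefficients of a state. For one such factor $Z^2=2y+2|x|\le e^{2|x|}$. Comparison with the Rényi entropies of orders $2$ and $\frac12$ gives

$$\tfrac12\ln(1+4x^2)\le f(x)\le2|x|. \tag{9}$$

Since $\sum_k\lambda_k\le t/4$ by (4), we also have $\ln Z(\chi^0)\le CT$.

**Continuity.** Apply (5) at $U_1$ and at $U_1=0$. By Mirsky's inequality, the ordered Schmidt coefficients of $\psi(t)$ and of $\psi_0(t)\otimes\chi^0(t)$ differ by at most $2\varepsilon$ in $\ell^2$.

Suppose two such sequences differ by at most $\delta\le1/10$ and both have $Z\le e^z$. Their $k$-th terms $s_k$ are at most $e^z/k$. The terms with $k>d=e^{3z}\delta^{-2}$ therefore carry entropy at most $C\sum_{k>d}s_k^{3/2}\le C\delta$. Fannes' inequality for the first $d$ terms then shows that

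$$\text{the two entropies differ by at most }C\delta\,(z+\ln1/\delta). \tag{10}$$

**Bounds on $Z$.** Since $Z$ is the trace norm of the coefficient matrix, a coupling $\sum_iA_i\otimes B_i$ between the halves raises $\ln Z$ at rate at most $\sum_i\|A_i\|\|B_i\|$. Thus $\ln Z(\psi_0)\le CT$.

For $\psi$, modify the cross term $-2U_1\xi_L\xi_R$ by setting to zero the eigenvalues of $\xi_L$ and $\xi_R$ that exceed $T^{1/3}$ in modulus. The resulting state $\psi'$ has $\ln Z\le T^2$. By Hoeffding's inequality, the modification has $p$-norm at most $Ce^{-cT^{2/3}/p}$. The Duhamel argument of Appendix A, Step 1, gives $\sup_{t\le T}\|\psi-\psi'\|\le K^{-2}$ with probability at least $1-K^{-5}$. By Fannes' inequality, $\psi$ and $\psi'$ then differ in entropy by $O(1/K)$.

Applying (10) to $\psi'$ and $\psi_0\otimes\chi^0$ bounds the total error by $CT^8K^{-1/48}\le1/T$. ∎

The extra entanglement is invisible in the densities. The bulk propagator of Appendix A conserves the particle number of each half, so the number entropy differs from its $U_1=0$ value by $O(\varepsilon\ln K)$. Moreover, the Lieb–Robinson bound gives $\|[I,n_j(s)]\|\le CT$ for $|s|\le T$. Duhamel's formula then yields $\|e^{iHt}n_je^{-iHt}-n_j(t)\|_p\le C_pT^2/\sqrt K$, in agreement with Ref. [7].

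### 4.2 Growth in time

**Theorem 3.** *Always $\mathcal S(t)\le|U_1|t/2$. For $U_1\ne0$ and all sufficiently large $t$:*

*(a) If $U=0$, then $\mathcal S(t)\ge ct$ for every $W>0$.*

*(b) There are absolute constants $A,A'$ such that, for every $U$ and every $W\ge A'(1+|U|)$,*

$$\mathcal S(t)\ge t^{1-\zeta},\qquad \zeta=\frac{A}{\ln[W/(1+|U|)]}.$$

Since $S_0\ge0$, Theorem 2 transfers these lower bounds to $S(t)$. In particular, the entropy reaches a positive power of $K$ by time $T$, however strong the disorder.

*Proof.* The upper bound follows from (9). For the lower bounds we need two facts about $\Gamma_\nu$ on $L^2(0,t)$. If $\nu$ has density at most $\rho$, and mass $M$ in $10/t\le|\omega|\le\omega_1$, then

$$\|\Gamma_\nu\|\le2\pi\rho,\qquad \mathrm{Tr}\,\Gamma_\nu^2\ge tM^2/(9\omega_1). \tag{11}$$

The first bound is Plancherel's theorem. For the second, fold $\nu$ onto $\omega>0$ and write

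$$\mathrm{Tr}\,\Gamma_\nu^2=\iint\Big(\int_0^t\sin\omega s\,\sin\omega's\,ds\Big)^2d\nu\,d\nu.$$

The inner integral exceeds $t/3$ when $\omega,\omega'\ge10/t$ and $|\omega-\omega'|\le1/t$. Such pairs have mass at least $M^2/(\omega_1t)$.

(a) Appendix B shows that $\mu$ has a nonzero absolutely continuous part. Choose $0\ne\nu\le\mu$ with bounded density and compact support in $(0,\infty)$. Then $\Sigma\ge\Gamma_\nu$ by (4). The function $f$ increases with $|x|$, and $f(x)\ge cx^2$ on bounded sets. The min–max principle and (11) give $\mathcal S\ge c\,\mathrm{Tr}\,\Gamma_\nu^2\ge ct$.

(b) Appendix C provides a small $\delta=O(1/\ln[W/(1+|U|)])$ and, for each large $t$, a length $r\le C\ln t$ and a measure $\nu$. This measure has mass at least $ct^{-\delta}$, density at most $Ct^\delta$ and support in $|\omega|\le Cr$, and it satisfies

$$\Gamma_\mu\ge cr^{-3}\Gamma_\nu-t^{-5}. \tag{12}$$

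For $\delta<1/2$ its mass in $|\omega|<10/t$ is negligible. If $\gamma_k$ are the eigenvalues of $\Gamma_\nu$, then $\lambda_k\ge(cr^{-3}t^{-\delta}\gamma_k-t^{-5})_+$. The right side is bounded by (11), so

$$\mathcal S\ge cr^{-6}t^{-2\delta}\,\mathrm{Tr}\,\Gamma_\nu^2-Ct^{-5}\,\mathrm{Tr}\,\Gamma_\nu\ge cr^{-7}t^{1-4\delta}\ge t^{1-5\delta}. \qquad ∎$$

Formula (8) also identifies the mechanism. A single eigenvalue $\lambda\propto t$, as produced by a conserved part of the imbalance, matters after a time of order $1/U_1$ and adds only $\ln t$. Linear growth comes from the continuous spectrum, which supplies of order $t$ frequencies at which the two halves resonate.

## 5 Conclusions

In the thermodynamic limit the cavity adds exactly $\mathcal S(t)$ to the half-chain entanglement. The growth is linear for the Anderson insulator at every disorder, and almost linear for the interacting chain at strong disorder. The eigenstates violate the area law for all parameters. Defined by its entanglement or by a quasi-local l-bit transformation, the MBL phase of Ref. [5] therefore does not survive at any $U_1\neq0$.

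The densities meanwhile behave as they do without the cavity, which is consistent with the localized dynamics seen in Refs. [5,6]. We have not proved that they eventually thermalize, and we have not determined the level statistics. Our estimates are asymptotic and give no useful bound at the sizes simulated so far. Bosons and quasiperiodic potentials are not covered.

## A Derivation of the Gaussian description

We first take $\sigma$ uniform over all Fock states, and say that an event is *likely* if its probability is at least $1-K^{-7}$. Half filling has probability at least $(2K)^{-1/2}$, so finitely many likely events survive conditioning with the probability claimed. All times lie in $[0,T+1]$.

**Step 1: independent blocks.** Choose an even $m\in[K^{1/4},2K^{1/4}]$. The edge of each half consists of its two end segments, each of length between $m$ and $2m$. Cut the bulk into blocks $B$ of $m$ sites.

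By the Lieb–Robinson bound there is $\ell=CT\ll m$ with the following property. Deleting the terms of the Hamiltonian farther than $\ell$ from a local operator changes its evolution by at most $K^{-10}$.

Let $X[s]$ denote evolution under $H_L+H_R$. The propagator in (5) is generated by

$$h^\vartheta_\partial[s]-U_1\big(\xi_L[s+\vartheta]+\xi_R[s]\big)^2,\qquad h_\partial^\vartheta=e^{i\vartheta H_L}h_\partial e^{-i\vartheta H_L}.$$

Replace the first term by its evolution within the edges. Replace $\xi_L[s]$ by

$$\tilde\xi_L(s)=\sum_{B\subset L}x_B(s),\qquad x_B(s)=K^{-1/2}e^{iH_Bs}I_Be^{-iH_Bs},$$

and likewise for $R$. Here $H_B$ and $I_B$ are the restrictions of $H_A$ and $I$ to $B$. Note that $\|x_B\|\le K^{-1/4}$.

Up to negligible errors, $\sqrt K(\xi_L[s]-\tilde\xi_L(s))$ consists of an edge term of norm $O(m)$ and one traceless term of norm $O(\ell)$ near each block boundary. The latter have disjoint supports, so they are independent centered variables under $\mathrm{tr}$. Hoeffding's inequality gives

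$$\|\xi_L[s]-\tilde\xi_L(s)\|_p\le C_p(\ell m^{-1/2}+mK^{-1/2})\le C_pTK^{-1/8}.$$

Both $\xi_L[s]$ and $\tilde\xi_L(s)$ have $p$-norm at most $C_p$. By Hölder's inequality, the two generators differ by an operator $\mathcal R(s)$ with $\|\mathcal R(s)\|_p\le C_pTK^{-1/8}$.

Let $\tilde{\mathcal U}$ be the new propagator. By Duhamel's formula, the error in the state is at most $\int_0^T\|\mathcal R(s)\tilde{\mathcal U}(s)\sigma\|\,ds$ for all $t\le T$. For $p\ge2$ we have $\mathbb E_\sigma\|X\sigma\|^p\le\|X\|_p^p$. Markov's inequality with large $p$ makes it likely that the error is at most $T^3K^{-1/8}$.

The new propagator factorizes into an edge part, which defines $\beta^\vartheta$, and a bulk part $\mathcal W$.

**Step 2: covariances.** Put

$$g_B(s)=\langle\sigma_B|x_B(s)|\sigma_B\rangle,\qquad v_B(s)=(x_B(s)-g_B(s))\sigma_B.$$

Let $g_L=\sum_{B\subset L}g_B$, and let $v_L=\bigoplus_{B\subset L}v_B$, a vector in $\mathfrak h_L=\bigoplus_{B\subset L}\sigma_B^\perp$.

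The product $\langle v_L(s),v_L(s')\rangle$ is a sum of at most $K^{3/4}$ independent terms, each bounded by $K^{-1/2}$. Correlations between sites more than $2\ell$ apart are negligible, and only $O(\ell)$ sites of each block feel its ends. The mean is therefore $\Sigma(s,s')/2+O(\ell^2/m+m/K)$.

Apply Hoeffding's inequality on a polynomially fine time grid. All time derivatives are polynomially bounded in $K$, so it is likely that for all $s,s'$,

$$\big|\langle v_L(s),v_L(s')\rangle-\tfrac12\Sigma(s,s')\big|\le\delta:=CTK^{-1/8},\qquad |g_L(s)|\le T.$$

The second bound uses $|g_L(s)|\le\|\tilde\xi_L(s)\sigma\|$ and Markov's inequality.

Enlarge $\mathfrak h_L$ by an infinite-dimensional summand. We claim that it contains vectors $w_L(s)$ with

$$\langle w_L(s),w_L(s')\rangle=\tfrac12\Sigma(s,s'),\qquad \|v_L(s)-w_L(s)\|\le C\sqrt T\,\delta^{1/3}\le CTK^{-1/24}.$$

On a grid of mesh $\delta^{1/3}$, with $n\le CT\delta^{-1/3}$ points, the two Gram matrices differ in norm by at most $n\delta$. Their square roots then differ by at most $\sqrt{n\delta}$. The columns of the square roots realize the two families, which proves the claim on the grid after an isometry.

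Extend $w_L$ to all times using the extra dimensions. By (4), $\|w_L(s)-w_L(s')\|\le|s-s'|$, and hence $\|v_L(s)-v_L(s')\|^2\le|s-s'|^2+4\delta$. This proves the claim. The same construction applies to $R$.

**Step 3: bosons.** Let $\mathcal F_L,\mathcal F_R$ be the Fock spaces over $\mathfrak h_L,\mathfrak h_R$, with total number operator $\mathcal N$. Identify the bulk Hilbert space with the states having at most one boson in each $\sigma_B^\perp$ and none in the extra summands. Call the corresponding projector $\Pi$. The bulk part of $\sigma$ becomes $\Omega$.

Set $G_L(s)=a(w_L(s))+a^\dagger(w_L(s))$, and similarly for $R$. These fields commute because $\Sigma$ is real. Abbreviate

$$g^\vartheta=g_L(s+\vartheta)+g_R(s),\qquad v=v_L(s+\vartheta)\oplus v_R(s),$$

and define $w$ and $\tilde\xi$ analogously. Let $\Phi(s)$ be the bracket in (6).

Each block operator decomposes as

$$x_B=g_B+|v_B\rangle\langle\sigma_B|+|\sigma_B\rangle\langle v_B|+y_B,$$

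where $y_B$ acts on $\sigma_B^\perp$ and $\|y_B\|\le2K^{-1/4}$. Consequently

$$\mathcal D:=\tilde\xi\Pi-\Pi\Phi=\sum_By_B\Pi-\Pi a(v)(1-\Pi)+\Pi\big[a(v-w)+a^\dagger(v-w)\big].$$

On $n$-boson states the first term has norm at most $2nK^{-1/4}$. The adjoint of the second adds a boson to an already occupied block. Different blocks give orthogonal results, so its norm is at most $\sqrt{2n}\,K^{-1/4}$. The third term is controlled by Step 2. Thus, for any vector $\phi$,

$$\|\mathcal D\phi\|\le CTK^{-1/24}\|(\mathcal N+1)\phi\|,\qquad \|\Phi\phi\|+\|\tilde\xi\Pi\phi\|\le CT\|(\mathcal N+1)\phi\|.$$

All these operators change $\mathcal N$ by at most one, and $\tilde\xi^2\Pi-\Pi\Phi^2=\tilde\xi\mathcal D+\mathcal D\Phi$. Duhamel's formula gives

$$\|\mathcal W(t)\Omega-\Pi\chi^\vartheta(t)\|\le CT^3K^{-1/24}\sup_{s\le T}\|(\mathcal N+1)^2\chi^\vartheta(s)\|.$$

Write $\chi^\vartheta=e^{iQ}\Omega$. The double commutator $[Q,[Q,\mathcal N]]$ is a function of the commuting fields $\Phi$, so

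$$e^{-iQ}\mathcal Ne^{iQ}=\mathcal N-i[Q,\mathcal N]-\tfrac12[Q,[Q,\mathcal N]].$$

This operator creates at most two bosons, and it is bounded by $CT^4$ on states with at most two bosons. The supremum above is therefore at most $CT^8$.

Finally, $\mathcal W\Omega$ and $\chi^\vartheta$ are unit vectors, and $\mathcal W\Omega$ lies in the range of $\Pi$. Hence

$$\|\mathcal W\Omega-\chi^\vartheta\|^2\le2\|\mathcal W\Omega-\Pi\chi^\vartheta\|\le CT^{11}K^{-1/24}.$$

Together with Step 1 this proves (5). ∎

## B Continuous spectrum of the Anderson chain

Let $U=0$. For strong analytic disorder, regularity of two-point correlation measures was proved in Ref. [14]. We need only that $\mu$ is not purely singular, but for every $W$.

Let $h$ be the one-particle Hamiltonian on $\mathbb Z$, and let $\mathsf s$ be multiplication by $(-1)^j$. Almost surely $h$ has a real orthonormal eigenbasis $\varphi_\alpha$ with simple eigenvalues $\epsilon_\alpha$ [15].

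Almost surely no $\varphi_\alpha$ vanishes at any site. Indeed, a zero at the origin makes $\epsilon_\alpha$ an eigenvalue of both half-line operators. Each of the countably many right eigenvalues is a left eigenvalue for at most one value of $E_{-1}$.

The Fourier transform of $\mu$ is one quarter of the trace per site of $e^{ihs}\mathsf se^{-ihs}\mathsf s$. This trace is unchanged by averaging over conjugation with $e^{ihu}$, which selects the diagonal in the eigenbasis. Hence

$$\mu=\tfrac14\,\mathbb E\sum_{\alpha,\beta}\varphi_\alpha(0)^2\,\mathsf s_{\alpha\beta}^2\,\delta_{\epsilon_\alpha-\epsilon_\beta}.$$

Suppose $\mu$ is carried by a Lebesgue-null set $\mathcal Z$. Then, almost surely, $\mathsf s_{\alpha\beta}\ne0$ implies $\epsilon_\alpha-\epsilon_\beta\in\mathcal Z$. We claim that, almost surely, this in turn implies $\varphi_\alpha(j)^2=\varphi_\beta(j)^2$ for every $j$.

Take $j=0$ and fix all on-site energies except $E_0$. Let $\rho$ be the sum of the spectral measures of the half-line operators at the sites $\pm1$. An eigenvalue $x$ with eigenfunction $\varphi$ satisfies

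$$E_0=F(x):=x+\int\frac{d\rho(e)}{e-x},\qquad \varphi(0)^{-2}=G(x):=1+\int\frac{d\rho(e)}{(e-x)^2}.$$

On the set $X_n=\{G\le n\}$,

$$\frac{F(x')-F(x)}{x'-x}=1+\int\frac{d\rho(e)}{(e-x)(e-x')}\longrightarrow G(x)\qquad(x'\to x),$$

because $(e-x')^{-1}$ converges weakly in $L^2(\rho)$.

Consider the set $\mathcal C$ of pairs $(x,y)\in X_n^2$ with $F(x)=F(y)$, $G(x)\ne G(y)$ and $x-y\in\mathcal Z$. As $(x',y')\to(x,y)$ within $\mathcal C$,

$$(G(x)+o(1))(x'-x)=(G(y)+o(1))(y'-y).$$

Near each point of $\mathcal C$, therefore, $|F(x')-F(x)|$ is bounded by a multiple of $|(x'-y')-(x-y)|$. It follows that $\mathcal C$ is a countable union of pieces on which $F(x)$ is a Lipschitz function of $x-y$. Lipschitz maps preserve null sets, so the corresponding values of $E_0$ form a null set. A union over $n$ and $j$ proves the claim.

By Bessel's inequality, only finitely many orthonormal vectors can share the same modulus at every site. The eigenfunctions with one given modulus thus span a finite-dimensional space invariant under both $h$ and $\mathsf s$. This space is also invariant under the pure hopping operator $(h-\mathsf sh\mathsf s)/2$, which has no eigenvector in $\ell^2(\mathbb Z)$. This is a contradiction. ∎

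## C Rare regions of the interacting chain

We use the following result of De Roeck, Giacomin, Huveneers and Prośniak (Theorem 1 of Ref. [12], with their $ZZ$ couplings set to zero).

> Consider $\sum_x\theta_xZ_x+\sum_J(\gamma/2)^{|J|}W_J$ on $n$ spins. The $\theta_x$ are independent and uniform on $[0,1]$, and $W_J$ is Hermitian, supported on the interval $J$, with $\|W_J\|\le1$. There are absolute constants $\gamma_0,c_1,c_2>0$ such that, for $\gamma<\gamma_0$, the following event has probability at least $e^{-\gamma^{c_2}n}$. A unitary $V$ diagonalizes the Hamiltonian in the $Z$ basis, and for every $O$ supported on an interval, both $VOV^\dagger$ and $V^\dagger OV$ have the form $\sum_{k\ge0}O_k$. Here $\|O_k\|\le\gamma^{c_1k}\|O\|$, and $O_k$ is supported within distance $k$ of that interval.

Shift all $E_j$ by $W$, which does not change $I(s)$. Let $H_\Lambda$ be the restriction of $H_A$ to $\Lambda=\{1-r,\dots,r\}$. Up to a constant, $H_\Lambda/W$ has the form above with $\gamma=2\sqrt{(1+|U|)/W}$. Call the event $\mathcal E$, and choose

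$$\delta=\frac{160}{c_1\ln(1/\gamma)},\qquad r=\Big\lceil\frac\delta2\ln t\Big\rceil,\qquad\text{so that }\gamma^{c_1r/8}\le t^{-10}.$$

**Step 1: normalizing $V$.** Almost surely the sectors of different particle number $N$ have disjoint spectra, because a common shift of the $E_j$ moves them relative to one another. So $VZ_xV^\dagger$ commutes with $N$.

Averaging its expansion over conjugation by $e^{i\vartheta N}$ puts it within $O(\gamma^{c_1})$ of a diagonal operator on site $x$. Being traceless and unitary, it equals $\pm Z_x+O(\gamma^{c_1})$. We fix the sign by multiplying $V$ by on-site flips.

The identity $b_x=(1-n_x)b_xn_x$ now shows that $Vb_xV^\dagger$ is a phase times $b_x$, up to $O(\gamma^{c_1})$. We absorb these phases into $V$ as well.

**Step 2: the measure $\nu$.** For each configuration $\eta$ with $(\eta_0,\eta_1)=(0,1)$, let $\eta'$ have these two entries exchanged. Let $\omega_\eta$ be the energy of $V\eta'$ minus that of $V\eta$. Define

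$$\nu=\mathbb E\Big[1_{\mathcal E}\,2^{-2r}\sum_\eta\delta_{\omega_\eta}\Big].$$

Its mass is at least $\frac14e^{-2r\gamma^{c_2}}\ge ct^{-\delta}$, and it is supported in $|\omega|\le Cr$.

As functions of $E_0$, the eigenvalues of $H_\Lambda$ form analytic branches $e_k$. By the Hellmann–Feynman theorem and Step 1, the branches defining $\omega_\eta$ satisfy $e_k'-e_l'\ge\frac12$, for small $\gamma$ and almost every $E_0\,$ in $\mathcal E$.

For all but finitely many $\omega$, the product $\prod_{k,l}(e_k-e_l-\omega)$ is a nonzero polynomial in $E_0$ of degree at most $2^{4r}$. The area formula gives, for Borel sets $F$,

$$\sum_{k,l}\int1_F(e_k-e_l)\,|e_k'-e_l'|\,dE_0\le2^{4r}|F|.$$

Thus $\nu$ has density at most $2^{2r}/W\le Ct^\delta$.

**Step 3: matrix elements.** We have

$$[H_\Lambda,I_\Lambda]=2\sum_x(-1)^x(b_x^\dagger b_{x+1}-\mathrm{h.c.}).$$

Between $V\eta'$ and $V\eta$, the term $x=0$ contributes $2+O(\gamma^{c_1})$. A term $x\neq0$ contributes $O(\gamma^{c_1|x|})$, because its expansion must reach both sites $0$ and $1$. For small $\gamma$, therefore,

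$$\mathrm{Re}\;\omega_\eta\langle V\eta'|I_\Lambda|V\eta\rangle\ge1. \tag{13}$$

**Step 4: isolation.** Let $Y=[H_\Lambda,Vb_0^\dagger b_1V^\dagger]$, and let $Y_s$ be its evolution under $H_\Lambda$.

In $V^\dagger H_\Lambda V$, truncate the expansion of each term at $k\le r/8$ and keep the diagonal parts. This changes the operator by at most $Crt^{-10}$, and leaves commuting terms of range at most $r/4+2$. Under the truncated dynamics, $b_0^\dagger b_1$ and its time derivative stay within that distance of the center.

In the same frame, operators on the end sites of $\Lambda$ lie within $r/8$ of the ends, up to $O(t^{-10})$. So for $|s|\le2t$, the commutator of $Y_s$ with either bond leaving $\Lambda$ has norm at most $Cr^2t^{-9}$. By Duhamel's formula, for $|s|,|s'|\le t$,

$$\|e^{-iH_As'}Y_se^{iH_As'}-Y_{s-s'}\|\le Cr^2t^{-8}.$$

Pair this difference with $I$, using $\langle X,X'\rangle=\mathrm{tr}\,X^\dagger X'$. Sites farther than $Ct$ from $\Lambda$ contribute exponentially little, by the Lieb–Robinson bound. Hence

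$$|\langle Y_s,I(s')\rangle-\langle Y_{s-s'},I_\Lambda\rangle|\le Cr^2t^{-7}. \tag{14}$$

**Step 5: comparison with $\mu$.** For real $\phi\in L^2(-t,t)$, put

$$Y_\phi=1_{\mathcal E}\int\phi(s)Y_s\,ds,\qquad I_\phi=\int\phi(s)I(s)\,ds,\qquad q=\int|\hat\phi|^2d\nu,$$

where $\hat\phi(\omega)=\int\phi(s)e^{i\omega s}ds$. Equations (13) and (14) give, for large $t$,

$$\mathrm{Re}\,\mathbb E\langle Y_\phi,I_\phi\rangle\ge q-t^{-5}\|\phi\|^2,\qquad \mathbb E\|Y_\phi\|_2^2\le Cr^2q.$$

Let $\mathcal A$ be the sum of the operators $Y_\phi$ over $\lfloor K/2r\rfloor$ disjoint translates of $\Lambda$ by multiples of $2r$. These operators are traceless, hence mutually orthogonal. Insert $\mathcal A$ in

$$\|I_\phi\|_2^2\ge2\alpha\,\mathrm{Re}\langle\mathcal A,I_\phi\rangle-\alpha^2\|\mathcal A\|_2^2,\qquad \alpha=1/(Cr^2).$$

Averaging, dividing by $K$ and letting $K\to\infty$ gives

$$\int|\hat\phi|^2d\mu\ge cr^{-3}\big(q-2t^{-5}\|\phi\|^2\big).$$

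Restricting to odd $\phi$ proves (12). ∎
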